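\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{itemsep=0ex,label={\upshape(\roman*)}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title{The typical structure of Gallai colorings of random graphs\\ and a sharp transference principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is known that almost all Gallai $r$-colorings of $K_n$ use only two colors. We show that this remains true in the random graph $G(n,p)$ down to the sharp threshold $np^2=3\log n+\log\log n$. We also find the second-order term in the number of Gallai colorings, and the typical number of edges in the remaining colors, for all $p\gg n^{-1/2}$.
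These results are instances of a general principle. Forbid an arbitrary family of colorings of a strictly $2$-balanced graph $H$, and suppose that almost all admissible colorings of $K_n$ avoid the family for the trivial reason that they use too few colors. Then the same holds in $G(n,p)$ above an explicit sharp threshold, and it fails below. The proof combines hypergraph containers, Suen's inequality and a vertex cloning argument.
\end{abstract}

\section{Introduction}
A \textit{Gallai coloring} of a graph is an edge coloring in which no triangle receives three different colors. Gy\'arf\'as and Simonyi~\cite{GS} named these colorings after Gallai's work on comparability graphs~\cite{G}. The problem of counting them belongs to a line of research that began with a question of Erd\H{o}s and Rothschild~\cite{E}. For complete graphs it was solved by Balogh and Li, and independently by Bastos, Benevides and Han.

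\begin{thm}[\cite{BL,BBH}]\label{dense}
For every $r\ge3$, the number of Gallai $r$-colorings of $K_n$ is $\left(\binom r2+o(1)\right)2^{\binom n2}$. In particular, almost all of them use only two colors.
\end{thm}

In this paper we determine how far this theorem, and other theorems of the same form, extend to sparse random graphs.

\subsection{Gallai colorings of random graphs}
Let $G=G(n,p)$. Benevides, Monteiro and Mota~\cite{BMM} proved that, with high probability (w.h.p.), the number of Gallai $3$-colorings of $G$ is at least $3^{(1-\delta)e(G)}$ for $p\le cn^{-1/2}$ and at most $2^{(1+\delta)e(G)}$ for $p\ge Cn^{-1/2}$. Here $c$ and $C$ depend on $\delta$. Cao, Lu and Zhang~\cite{CLZ} extended this to colorings with no rainbow copy of a fixed graph, and proved a stability theorem for a range of numbers of colors. These estimates have an error factor $e^{\delta e(G)}$, so they do not decide whether a typical coloring uses a third color. It was suggested in~\cite{BMM} that the error could be reduced to a constant factor whenever $p\ge Cn^{-1/2}$. Our first result shows that this is not so, and gives the correct second term.

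\begin{thm}\label{gallai}
Let $r\ge3$, $np^2\to\infty$, and $\lambda=\frac{r-2}{4}n^2p\,e^{-np^2/2}$. Then w.h.p.\ the number of Gallai $r$-colorings of $G=G(n,p)$ is
\[
\binom r2\,2^{e(G)}\exp\big((1+o(1))\lambda+o(1)\big).
\]
Moreover, consider the number of edges outside the two most frequent colors in a uniformly random Gallai $r$-coloring of $G$. It is $(1+o(1))\lambda$ w.h.p.\ if $\lambda\to\infty$, and it is asymptotically Poisson with mean $\ell$ if $\lambda\to\ell<\infty$.
\end{thm}

\begin{cor}\label{window}
Let $r\ge3$, $n^2p\to\infty$, and $np^2=3\log n+\log\log n+x_n$. The proportion of Gallai $r$-colorings of $G(n,p)$ with at most two colors converges in probability to
\[
0\ \text{ if }x_n\to-\infty,\qquad \exp\Big(-\tfrac{\sqrt3(r-2)}{4}e^{-x/2}\Big)\ \text{ if }x_n\to x,\qquad 1\ \text{ if }x_n\to\infty .
\]
\end{cor}

\subsection{A sharp transference principle}
The transference theorems of Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch}, and the container method~\cite{BMS,ST}, carry approximate statements from $K_n$ to $G(n,p)$ in great generality. Exact statements usually need a separate argument for each problem. For example, the sharp threshold for almost all $K_{k+1}$-free graphs with a given number of edges to be $k$-partite was found by Osthus, Pr\"omel and Taraz~\cite{OPT} for $k=2$, and by Balogh, Morris, Samotij and Warnke~\cite{BMSW} in general. We show that exact statements like Theorem~\ref{dense} transfer automatically.

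Throughout the paper, $H$ is a fixed graph with $v$ vertices and $h$ edges that contains a cycle and is \textit{strictly $2$-balanced}. This means that
\[
\frac{e(J)-1}{v(J)-2}<m_2:=\frac{h-1}{v-2}
\]
for every proper subgraph $J$ of $H$ with at least three vertices. Cliques and cycles are examples.

Let $\F$ be a nonempty family of $r$-colorings of $E(H)$, closed under the automorphisms of $H$. An $r$-coloring of a graph $G$ is \textit{$\F$-free} if no copy of $H$ is colored as a member of $\F$. We write $Z(G)$ for the number of such colorings.

\begin{defi}
A set $B\subseteq[r]$ is \textit{free} if no member of $\F$ has all its colors in $B$. Let $q$ be the largest size of a free set, and let $\B$ be the collection of free sets of size $q$. A coloring is \textit{trivial} if all its colors lie in a single $B\in\B$. The family $\F$ is \textit{simple} if $q\ge2$ and almost all $\F$-free colorings of $K_n$ are trivial.
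\end{defi}

Thus Theorem~\ref{dense} says that the family of rainbow triangles is simple. Fix $B\in\B$, a color $c\notin B$ and an edge $a$ of $H$. Give $a$ the color $c$, and give the other edges of $H$ independent uniform colors from $B$. Let $\rho_a(B,c)$ be the probability that the result lies in $\F$. We define
\[
\rho(B,c)=\frac1h\sum_{a\in E(H)}\rho_a(B,c),\qquad \rho_*=\min_{B,c}\rho(B,c),\qquad \tau=t\,p^{h-1},
\]
where $t=2h(n-2)\cdots(n-v+1)/|\mathrm{Aut}(H)|$ is the number of copies of $H$ containing a given edge of $K_n$. Our main result is the following.

\begin{thm}\label{main}
Let $\F$ be simple. Then $\rho_*>0$, and the following hold w.h.p.\ for $G=G(n,p)$ whenever $n^2p\to\infty$.
\begin{enumerate}
\item If $n^2p\,e^{-\rho_*\tau}\to0$, then $Z(G)=(|\B|+o(1))q^{e(G)}$, and almost all $\F$-free colorings of $G$ are trivial.
\item If $n^2p\,e^{-\rho_*\tau}\to\infty$, then the proportion of trivial colorings among the $\F$-free colorings of $G$ is $o(1)$.
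\end{enumerate}
\end{thm}

In particular, the typical structure has a sharp threshold at
\[
p=\left(\Big(2-\frac1{m_2}\Big)\frac{|\mathrm{Aut}(H)|}{2h\rho_*}\log n\right)^{1/(h-1)}n^{-1/m_2}.
\]

We can also describe the colorings below this threshold. Call $\F$ \textit{non-degenerate} if for all $B\in\B$ and $c\notin B$ some edge $a$ has $0<\rho_a(B,c)<1$. The \textit{defect} of a coloring is the minimum, over $B\in\B$, of the number of edges with colors outside $B$. Let
\[
\lambda_B=\frac pq\binom n2\sum_{c\notin B}e^{-\rho(B,c)\tau}.
\]

\begin{thm}\label{count}
Let $\F$ be simple and non-degenerate, let $p\gg n^{-1/m_2}$, and let $G=G(n,p)$. Then w.h.p.
\[
\log Z(G)=e(G)\log q+(1+o(1))\log\sum_{B\in\B}e^{\lambda_B}+o(1).
\]
Furthermore, the following hold.
\begin{enumerate}
\item If $\lambda:=\max_B\lambda_B\to\infty$, then w.h.p.\ almost all $\F$-free colorings of $G$ have defect $(1+o(1))\lambda$.
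\item If $\lambda_B\to\ell_B<\infty$ for every $B$, then for each fixed $j\ge0$ the proportion of $\F$-free colorings of $G$ with defect $j$ converges in probability to $\big(\sum_B\ell_B^j/j!\big)/\sum_Be^{\ell_B}$.
\end{enumerate}
\end{thm}

For rainbow triangles we have $q=2$, $\rho_a(B,c)=1/2$ and $\tau=(n-2)p^2$. Hence Theorem~\ref{gallai} and Corollary~\ref{window} follow from Theorems~\ref{dense},~\ref{main} and~\ref{count}.

The proof also gives a criterion for simplicity (Proposition~\ref{criterion}), from which we obtain many further examples.

\begin{thm}\label{rainbow}
Let $r\ge h$, and let $\F$ consist of the rainbow $r$-colorings of $H$. Suppose that either $H-a$ is bipartite for some edge $a$, or $r<(h-1)^{h/(h-2)}$. Then $\F$ is simple and non-degenerate, with $q=h-1$ and $\rho(B,c)=q!/q^q$.
\end{thm}

This covers every cycle with any $r\ge h$, and every clique $K_k$ with $r=\binom k2$. For an example of another kind, let $r\ge4$ be even and forbid the triangles whose colors violate the triangle inequality. This family is simple by a theorem of Mubayi and Terry~\cite{MT} on discrete metric spaces. Here $q=r/2+1$ and $\rho_*=2/q^2$, so the threshold is at $np^2\sim\frac34q^2\log n$.

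We do not determine the growth rate of $Z(G(n,p))$ when $p=\Theta(n^{-1/m_2})$. In that window, the non-existence probabilities of subgraphs have recently been expressed by variational formulas~\cite{JPPS,KP}. The typical number of colorings remains open there, even for Gallai $3$-colorings.

\subsection{Overview of the paper}
Section~2 contains the container theorem and a technical lemma. In Section~3 we show that a simple family satisfies three conditions on templates. In Section~4 we deduce that almost all $\F$-free colorings of $G(n,p)$ are close to trivial ones. This step is similar to the arguments in~\cite{BL,CLZ}.

Section~5 is the main part of the paper, and counts the colorings that are close to trivial. As in~\cite{OPT,BMSW}, we treat vertices with few and with many exceptional edges separately, and we use a Janson-type inequality for the former. For the latter we make linearly many clones of a single bad vertex. Containers can detect the clones, and H\"older's inequality turns this into a bound for any smaller number of bad vertices. In Section~6 we prove the lower bounds and the main theorems.

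All logarithms are natural. The letter $A$ denotes a constant that depends only on $H$, $r$ and $\F$, and may change from line to line. For positive constants, $a\ll b$ means that $a$ is sufficiently small in terms of $b$, $H$, $r$ and $\F$. We assume that $n$ is large and omit floors and ceilings. Note that $m_2>1$, and that $p\gg n^{-1/m_2}$ is equivalent to $\tau\to\infty$.

\section{Preliminaries}
\subsection{Templates and the container theorem}
Following~\cite{FOU}, a \textit{template} $P$ assigns a \textit{palette} $P(e)\subseteq[r]$ to every pair $e$ of vertices. We regard templates and colored graphs as subsets of $E(K_n)\times[r]$. A \textit{forbidden copy} is a copy of $H$ colored as a member of $\F$.

\begin{thm}[\cite{BMS,ST}]\label{container}
For every $\eta>0$ there is $C=C(H,r,\eta)$ such that the following holds for all large $n$. Let $\R$ be any set of colored copies of $H$ in $K_n$. Then there is a family of colored graphs $S$, each with at most $Cn^{2-1/m_2}$ edges, and a template $P_S$ for each $S$, such that
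\begin{enumerate}
\item every colored graph $F$ with no member of $\R$ satisfies $S\subseteq F\subseteq P_S$ for some $S$;
\item every $P_S$ contains $S$, and contains at most $\eta n^v$ members of $\R$.
\end{enumerate}
\end{thm}

This is the standard consequence of~\cite[Theorem 2.2]{BMS} for the $h$-uniform hypergraph with edge set $\R$. Indeed, we may assume $|\R|>\eta n^v$. Any $i\ge1$ colored edges lie in at most $An^{v-2-(i-1)/m_2}$ members of $\R$, which is the required codegree condition. Adding $S$ to its container creates only $o(n^v)$ members of $\R$.

If $p\gg n^{-1/m_2}$, then $|S|=o(n^2p)$. Therefore, for every constant $M$,
\begin{equation}\label{finger}
\sum_S(Mp)^{|S|}\le\sum_{s\le Cn^{2-1/m_2}}\binom{rn^2}{s}(Mp)^s=e^{o(n^2p)}.
\end{equation}

\subsection{Suen's inequality}
We use Harris's inequality~\cite{Har}, and Janson's version of Suen's inequality.

\begin{thm}[{\cite[Theorem 2]{J}}]\label{suen}
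Let $(A_i)$ be finitely many events, each determined by a subset of a family of independent random variables. For $i\ne j$, write $i\sim j$ if the two subsets intersect. Let
\[
\Delta=\sum_{\{i,j\}:\,i\sim j}\P(A_i\cap A_j),\qquad \delta=\max_i\sum_{j\sim i}\P(A_j).
\]
Then the probability that no $A_i$ occurs is at most $\exp\big(-\sum_i\P(A_i)+\Delta e^{2\delta}\big)$.
\end{thm}

\subsection{A technical lemma}
Suppose that each pair of $[n]$ is present with probability $p$ and carries a random label, independently of the other pairs. Let $T$ be a fixed graph on $[n]$. For each $e\in T$, we are given
\begin{itemize}
\item a number $g_e\in[0,\tau]$, and
\item a set $\K_e$ of copies $K$ of $H$ in $K_n$ such that $e\in K$ and $e$ is the only edge of $T$ inside $V(K)$.
\end{itemize}
We \textit{retain} each $K\in\K_e$ independently with probability $g_e/\tau$. Let $A_K$ be an event of the following form: $K$ is retained, all pairs of $K-e$ are present, and their labels satisfy some given condition. Write $g(u)=\sum_{e\ni u}g_e$.

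\begin{lemma}\label{tech}
Suppose that $p\ge n^{-1/m_2}$, $\max_e g_e=O(\log n)$, and $g(u)\le np$ for all $u$. Then
\[
\P(\text{no }A_K\text{ occurs})\le\exp\Big(-\sum_K\P(A_K)+A\sum_u\frac{g(u)^2}{np}+o(|T|)\Big).
\]
\end{lemma}

\begin{proof}
For a graph $J$, let $\Phi(J)=n^{v(J)-2}p^{e(J)-1}$. A single edge has $\Phi=1$. As $H$ is strictly $2$-balanced, there is $\theta>0$ such that
\begin{equation}\label{phi}
\Phi(J)\ge n^\theta\quad\text{for every proper subgraph $J$ of $H$ with at least two edges.}
\end{equation}
Let $g=\sum_ug(u)$, and fix $K\in\K_e$. Consider the copies $K'\ne K$, with $K'\in\K_{e'}$ for some $e'$, such that the common pairs of $K-e$ and $K'-e'$ form a given nonempty graph $J$. Let $J$ have $j$ edges, and let $W$ be the set of their ends. Both $\P(A_{K'})$ and $\P(A_{K'}\cap A_K)/\P(A_K)$ are at most
\[
\frac{g_{e'}}{\tau}\,p^{h-1-j}\le A\,g_{e'}\,n^{2-v}p^{-j}.
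\]
We sum this bound over $K'$, according to the size of $e'\cap W$.

\smallskip
\noindent\textbf{Case 1:} $e'\subseteq W$. Then $e'=e$, and $J+e$ is a proper subgraph of $K$. There are at most $An^{v-|W|}$ choices of $K'$, so the sum is at most $Ag_e/\Phi(J+e)\le Ag_en^{-\theta}$.

\smallskip
\noindent\textbf{Case 2:} $e'\cap W=\{u\}$. Each $e'$ gives at most $An^{v-|W|-1}$ choices, so the sum is at most $Ag(u)/(np\,\Phi(J))\le Ag(u)/(np)$.

\smallskip
\noindent\textbf{Case 3:} $e'\cap W=\emptyset$. Each $e'$ gives at most $An^{v-|W|-2}$ choices, so the sum is at most $Ag/(n^2p)$.

\smallskip
Summing over $J$, we obtain the bound
\begin{equation}\label{oneK}
A\Big(g_en^{-\theta}+\sum_{u\in V(K)}\frac{g(u)}{np}+\frac{g}{n^2p}\Big).
\end{equation}
In particular, $\delta\le A$ in Theorem~\ref{suen}. To bound $\Delta$, multiply~\eqref{oneK} by $\P(A_K)\le g_e/t$ and sum over $K$. There are at most $t$ copies in $\K_e$, and at most $At/n$ of them contain a given vertex outside $e$. Hence
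\[
\Delta\le A\Big(n^{-\theta}\sum_eg_e^2+\sum_u\frac{g(u)^2}{np}+\frac{g^2}{n^2p}\Big).
\]
The first term is $o(|T|)$, and $g^2\le n\sum_ug(u)^2$. Theorem~\ref{suen} now gives the lemma.
\end{proof}

\section{Colorings of complete graphs}
Let $q\ge2$. For $B\in\B$, a set $B'\subseteq[r]$ is \textit{$B$-compatible} if no member of $\F$ has a vertex $x$ such that the edges at $x$ have colors in $B'$ and all other edges have colors in $B$. Consider the following conditions.
\begin{enumerate}[label={\upshape(S\arabic*)}]
\item $\rho_*>0$.
\item If $B\in\B$ and $B'\not\subseteq B$ is $B$-compatible, then $|B'|<q$.
\item For every $\eps>0$ there is $\eta>0$ such that the following holds for large $n$. Let $P$ be a template of order $n$ with no empty palette, with at most $\eta n^v$ forbidden copies, and with $\sum_e\log|P(e)|\ge(\log q-\eta)\binom n2$. Then there is $B\in\B$ such that $P(e)=B$ for all but at most $\eps n^2$ pairs $e$.
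\end{enumerate}

\begin{prop}\label{criterion}
A family $\F$ with $q\ge2$ is simple if and only if it satisfies \textup{(S1)--(S3)}.
\end{prop}

Sections 4--6 use only (S1)--(S3). The `if' part is therefore the case $p=1$ of the proof of Theorem~\ref{main}(i).

\begin{proof}[Proof of the `only if' part]
A graph $G$ with $e(G)\to\infty$ has $(|\B|+o(1))q^{e(G)}$ trivial colorings. So, if $\F$ is simple, the number $N_m$ of nontrivial $\F$-free colorings of $K_m$ is $o(q^{\binom m2})$.

Suppose that $\rho(B,c)=0$. Give one fixed edge of $K_m$ the color $c$, and color the other edges from $B$. Alternatively, suppose that $B'$ violates (S2). Color the edges at one fixed vertex from $B'$, and the other edges from $B$. In both cases we obtain $\Omega(q^{\binom m2})$ colorings that are $\F$-free, and almost all of them use more than $q$ colors. This contradiction proves (S1) and (S2).

Now suppose that (S3) fails for some $\eps$. Let $P_k$ be a counterexample for $\eta=1/k$, of order $n_k\to\infty$. There is $\eps'>0$ such that, for large $k$ and every $B\in\B$, at least $\eps'n_k^2$ pairs have $P_k(e)\not\subseteq B$. Otherwise at least $(\eps-\eps')n_k^2$ palettes would be proper subsets of $B$, and $\sum_e\log|P_k(e)|$ would be too small.

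Fix a large $m$. Choose a uniformly random sequence of $m$ distinct vertices of $P_k$, and color each pair among them independently and uniformly from its palette. This gives a random coloring of $K_m$. By conditioning on the vertices, we see that its entropy is at least $(\log q-1/k)\binom m2$.

Let $X$ be a subsequential limit in distribution of these colorings, as $k\to\infty$. Then $X$ is almost surely $\F$-free, and its entropy is at least $\binom m2\log q$. The colors of $X$ on a fixed matching of size $\lfloor m/2\rfloor$ are independent. Hence $X$ is trivial with probability $\pi\le|\B|(1-\eps'/r)^{\lfloor m/2\rfloor}$. Bounding the entropy of $X$ from above, we obtain
\[
\binom m2\log q\le\log2+\pi\binom m2\log r+\log N_m .
\]
Thus $N_m\ge q^{\binom m2}/3$ for all large $m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rainbow}]
Clearly $q=h-1\ge2$, the collection $\B$ consists of all $q$-sets, and $\rho_a(B,c)=q!/q^q\in(0,1)$. This gives (S1) and non-degeneracy.

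For (S2), let $B'\not\subseteq B$ and $|B'|\ge q$. Take a vertex $x$ of $H$ with degree $1\le d\le q$. Give its edges distinct colors from $B'$, one of them outside $B$. At least $q-(d-1)=h-d$ colors of $B$ are unused, so the coloring extends to a rainbow one. Hence $B'$ is not $B$-compatible.

For (S3), consider a sequence of templates satisfying its hypotheses with $\eta\to0$. Call a copy of $H$ \textit{uniform} if all its edges have the same palette, of size $q$. We claim that all but $o(n^v)$ copies are uniform. Note that only $o(n^v)$ copies have palettes with a system of distinct representatives.

Suppose first that $H-a$ is bipartite. If $\Omega(n^2)$ pairs had palettes of size at least $h$, they would contain $\Omega(n^v)$ copies of $H-a$ by supersaturation~\cite{ES}. Each of these extends greedily to a rainbow copy of $H$, which is impossible. The lower bound on $\sum_e\log|P(e)|$ now shows that all but $o(n^2)$ palettes have size exactly $q$. The claim follows from Hall's theorem.

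Suppose next that $r<q^{h/(h-2)}$. By~\cite[Proposition 2.5]{CLZ}, if $h$ nonempty subsets of $[r]$ have no system of distinct representatives, then the product of their sizes is at most $q^h$, with equality only if they are all the same $q$-set. The claim follows by averaging the logarithm of this product over all copies of $H$.

Every two-edge path of $K_n$ lies in the same positive number of copies of $H$. So on all but $o(n^3)$ such paths, the two palettes are the same $q$-set. For random distinct vertices $u_1,\dots,u_4$, we thus have $P(u_1u_2)=P(u_2u_3)=P(u_3u_4)\in\B$ with probability $1-o(1)$. This proves (S3), and Proposition~\ref{criterion} applies.
\end{proof}

\section{Stability in random graphs}
From now on we assume (S1)--(S3). A coloring is \textit{$\eps$-close} to $B\in\B$ if at most $\eps n^2p$ of its edges have colors outside $B$.

\begin{lemma}\label{stab}
Let $0<\eps\ll1$ and $p\gg n^{-1/m_2}$. Then w.h.p.\ all but $o(q^{e(G)})$ of the $\F$-free colorings of $G=G(n,p)$ are $\eps$-close to exactly one $B\in\B$.
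\end{lemma}

\begin{proof}
A coloring that is $\eps$-close to two different sets $B,B'$ has at most $2\eps n^2p$ edges outside $B\cap B'$. W.h.p.\ $e(G)=(1+o(1))p\binom n2$, and then there are at most $(q-1)^{e(G)}e^{A\eps\log(1/\eps)n^2p}=o(q^{e(G)})$ such colorings. It remains to count the colorings that are close to no $B$.

Let $\eta_0$ be given by (S3) for $\eps/3$, and let $\eta\ll\eta_0$. Apply Theorem~\ref{container} to the set of all forbidden copies. Let $P'_S$ be obtained from $P_S$ by replacing each empty palette with $\{1\}$. If at most $\eta n^2$ palettes were empty, then $P'_S$ has at most $\eta_0n^v$ forbidden copies. Hence every $S$ is of one of three types:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $P_S$ has more than $\eta n^2$ empty palettes;
\item $\sum_e\log(|P'_S(e)|/q)\le-\eta_0\binom n2$;
\item for some $B\in\B$, we have $P'_S(e)=B$ outside a set $X_S$ of at most $\eps n^2/3$ pairs.
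\end{enumerate}
Condition on the event, of probability $p^{|S|}$, that $G$ contains the underlying graph of $S$. Recall that $|S|=o(n^2p)$. By Bernstein's inequality, the following hold with conditional probability $1-e^{-\Omega(n^2p)}$.
\begin{itemize}
\item In type (a), some edge of $G$ has an empty palette, so $P_S$ contains no coloring of $G$.
\item In type (b), $\sum_{e\in G}\log(|P'_S(e)|/q)\le-\frac12\eta_0p\binom n2$, so $P_S$ contains at most $q^{e(G)}e^{-\Omega(n^2p)}$ colorings of $G$.
\item In type (c), $G$ has at most $\eps n^2p$ edges in $X_S$, so every coloring of $G$ in $P_S$ is $\eps$-close to $B$.
\end{itemize}
By~\eqref{finger} and the union bound, w.h.p.\ these statements hold for every $S$ whose underlying graph lies in $G$. By~\eqref{finger} and Markov's inequality, w.h.p.\ there are only $e^{o(n^2p)}$ such $S$. The lemma follows.
\end{proof}

\section{Counting colorings close to a free set}
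Fix $B\in\B$ and a constant $y$ with $|y-1|\le1/(2q)$. An \textit{exceptional} edge is an edge whose color is not in $B$. Let $Z_B(G,y)$ be the sum of $y^{k(\chi)}$ over the $\F$-free colorings $\chi$ of $G$ that are $\eps$-close to $B$, where $k(\chi)$ is the number of exceptional edges. The goal of this section is the following theorem.

\begin{thm}\label{upper}
Let $0<\eps\ll1$, $p\gg n^{-1/m_2}$ and $G=G(n,p)$. Then
\[
\E\big[q^{-e(G)}Z_B(G,y)\big]\le\exp\big((1+o(1))y\lambda_B+o(1)\big).
\]
\end{thm}

A \textit{configuration} on a set of pairs declares each pair to be absent or to have a color in $[r]$. Its \textit{weight} $w$ is a product over the pairs, with the factor
\[
1-p\ \text{ if the pair is absent},\qquad p/q\ \text{ if its color is in }B,\qquad yp/q\le p\ \text{ if it is exceptional}.
\]
The expectation in Theorem~\ref{upper} is the total weight of the $\F$-free configurations on $K_n$ with at most $\eps n^2p$ exceptional edges. The weights of the states of one pair sum to at most $1+rp$. The weights of its non-exceptional states sum to $1$, and we regard them as a probability distribution.

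\subsection{Vertices with few exceptional edges}
For $U\subseteq[n]$, let $L(U)$ be the total weight of the $\F$-free configurations on $U$ in which every vertex meets at most $\beta np$ exceptional edges.

\begin{lemma}\label{low}
Let $0<\beta\ll1$ and $p\gg n^{-1/m_2}$. Uniformly over all $U$ with $j:=n-|U|\le\beta n$,
\[
L(U)\le\exp\big((1+o(1))y\lambda_B+o(1)+o(jnp)\big).
\]
\end{lemma}

\begin{proof}
Choose $\kappa$ with $\beta\ll\kappa\ll1$, and let
\[
\tau_*=\min\{\tau,(8/\rho_*)\log n\},\qquad D_0=np/\tau_*^3 .
\]
Then $\tau_*\to\infty$ and $D_0=n^{\Omega(1)}$. Fix the graph $T$ of exceptional edges, with degrees $d(u)\le\beta np$, and fix their colors $c_e$. Give the other pairs in $U$ independent non-exceptional states. The total weight of the $\F$-free configurations with this colored graph $T$ is $(yp/q)^{|T|}\pi(T)$, where $\pi(T)$ is the probability that the result is $\F$-free.

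We apply Lemma~\ref{tech}. For $e=uu'\in T$, let $\K_e$ consist of all copies in $U$ that contain $e$ and span no other edge of $T$. Let
\[
g_e=\min\Big\{\tau_*,\ \frac{\kappa np}{\max\{d(u),d(u')\}}\Big\},
\]
so that $g(u)\le\kappa np$ for all $u$. Let $A_K$ be the event that $K$ is retained and is a forbidden copy. Among the embeddings of $H$ in $K_n$ that map a given edge of $H$ to $e$, a proportion at most $A(j/n+\beta p)$ leave $U$ or span another edge of $T$. Therefore Lemma~\ref{tech} gives $\pi(T)\le\prod_{e\in T}\exp(-E_e)$, where
\begin{equation}\label{Ee}
E_e=\rho(B,c_e)\,g_e\Big(1-\frac{Aj}n-A\beta p\Big)-A\,g_e\,\frac{g(u)+g(u')}{np}-o(1).
\end{equation}
Call a vertex \textit{heavy} if $d(u)>D_0$. Call an edge of $T$ \textit{heavy} if it has a heavy end, and \textit{light} otherwise. We sum separately over the light and the heavy edges, and multiply the two bounds.

\medskip
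\noindent\textbf{Light edges.} Here $g_e=\tau_*$ and $g(u),g(u')\le D_0\tau_*$. The second term of~\eqref{Ee} is thus at most $A/\tau_*=o(1)$.

If $\tau>\tau_*$, then $E_e\ge3\log n$, and the sum over all colored sets of light edges is at most $(1+rn^{-3})^{n^2}=1+o(1)$. If $\tau=\tau_*$, then $p\tau=o(1)$, so $E_e\ge\rho(B,c_e)\tau-A\tau j/n-o(1)$. The sum is then at most
\[
\exp\big((1+o(1))y\lambda_B\,e^{A\tau j/n}\big).
\]
Since $j\le\beta n$ and $\beta\ll1$, we have
\[
\lambda_B\big(e^{A\tau j/n}-1\big)\le rn^2p\cdot\frac{A\tau j}{n}\,e^{-\rho_*\tau/2}=o(jnp).
\]
So in both cases the light edges contribute at most the bound in the lemma.

\medskip
\noindent\textbf{Heavy edges.} We show that they contribute a factor $1+o(1)$. We have $g_e\ge\kappa/\beta$ and $g(u)+g(u')\le2\kappa np$, so $E_e\ge\rho_*g_e/4$. The number of heavy edges is at least half the sum of the degrees of the heavy vertices. Hence
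\[
\sum_{e\text{ heavy}}E_e\ \ge\ \sum_{e\text{ heavy}}\frac{\rho_*g_e}8+\frac{\rho_*\kappa}{16\beta}\sum_{u\text{ heavy}}d(u).
\]
Assign each heavy edge to an end of maximum degree. Every edge assigned to a vertex of degree $D$ has $g_e=\varphi(D):=\min\{\tau_*,\kappa np/D\}$. We now choose, for each vertex, whether it is heavy and, if so, its degree and the colored edges assigned to it. This bounds the contribution of the heavy edges by
\[
\bigg(1+\sum_{D>D_0}\exp\Big(-\frac{\rho_*\kappa D}{16\beta}+rnp\,e^{-\rho_*\varphi(D)/8}\Big)\bigg)^n .
\]
If $\varphi(D)=\kappa np/D$, then $e^{-x}\le1/x$ gives $rnp\,e^{-\rho_*\varphi(D)/8}\le8rD/(\rho_*\kappa)$. If $\varphi(D)=\tau_*$, then the same quantity is at most $rD\tau_*^3e^{-\rho_*\tau_*/8}\le D$. As $\beta\ll\kappa$, each summand is at most $e^{-D}$. Since $D_0=n^{\Omega(1)}$, the whole expression is $1+o(1)$.
\end{proof}

\subsection{Vertices with many exceptional edges}
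Fix $\beta$ as in Lemma~\ref{low}. Let $F$ be a configuration on $U$. A \textit{bad star} for $F$ is a configuration on the pairs between $U$ and one new vertex that has at least $\beta np/2$ exceptional edges, and whose union with $F$ is $\F$-free. Let $W(F)$ be the total weight of the bad stars for $F$, and put $b=1/(10q)$.

\begin{lemma}\label{clone}
Let $0<\eps\ll\gamma\ll\beta$, $p\gg n^{-1/m_2}$, $m=\gamma n$ and $n/2\le|U|\le n$. Then
\[
\sum_Fw(F)\,W(F)^m\le e^{-bmnp},
\]
where the sum is over the configurations $F$ on $U$ with at most $\eps n^2p$ exceptional edges.
\end{lemma}

\begin{proof}
Choose constants $\eps,\eta\ll\gamma\ll\zeta\ll\sigma\ll\beta$. Let $Y$ be a set of $m$ new vertices. The sum is the total weight of the configurations that consist of some $F$ together with a bad star for $F$ at each $x\in Y$. Pairs inside $Y$ play no role.

These colored graphs contain no forbidden copy with exactly one vertex in $Y$. Apply Theorem~\ref{container} on $U\cup Y$ to the set $\R$ of such copies. Fix $S$, write $P=P_S$, and let
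\[
\mathrm{miss}=\sum_{e\subseteq U}|B\setminus P(e)| .
\]
We bound the weight of our configurations inside $P$ by a product over the pairs. At first we ignore the requirement that they contain $S$.

\medskip
\noindent\textbf{Pairs inside $U$.} If $F$ has $k$ exceptional edges, then $\eps^{k-\eps n^2p}\ge1$. Multiply the weight by this factor, and sum over the states allowed by $P$. A pair $e$ contributes at most $\exp(\eps rp-p|B\setminus P(e)|/q)$. So the pairs inside $U$ contribute at most
\begin{equation}\label{inside}
\exp\big(-p\cdot\mathrm{miss}/q+A\eps\log(1/\eps)n^2p\big).
\end{equation}

\noindent\textbf{Pairs at $Y$.} The pairs at any $x\in Y$ contribute at most $e^{rnp}$. If $\mathrm{miss}>\zeta n^2$, this and~\eqref{inside} give a total of at most $e^{-mnp}$, because $\gamma\ll\zeta$. So assume that $\mathrm{miss}\le\zeta n^2$.

For $x\in Y$, let $B_x$ be the set of colors that lie in $P(xu)$ for at least $\sigma n$ vertices $u\in U$. Suppose that $B_x$ is not $B$-compatible, and take a member of $\F$ that witnesses this. Map its distinguished vertex to $x$. There are at least $(\sigma n-v)^{v-1}$ ways to embed the other vertices in $U$ so that the edges at $x$ have colors allowed by $P$. At most $A\zeta n^{v-1}$ of them use a color of $B$ on a pair where it is missing. Hence $x$ lies in at least $\sigma^vn^{v-1}$ members of $\R$ contained in $P$. As $\eta\ll\gamma$, at most $\sigma m$ vertices $x\in Y$ are of this kind.

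For every other $x$, condition (S2) leaves two cases.

\smallskip
\noindent\textbf{Case 1:} $B_x\subseteq B$. Then the palettes at $x$ contain at most $r\sigma n$ exceptional entries in total. If a bad star has $k$ exceptional edges, then $e^{4k/\beta-2np}\ge1$. Multiplying by this factor, we see that the pairs at $x$ contribute at most
\[
\exp\big(e^{4/\beta}r\sigma np-2np\big)\le e^{-np}.
\]

\noindent\textbf{Case 2:} $|B_x|\le q-1$. The colors in $B_x$ have total weight at most $(q-1)(1+\frac1{2q})\frac pq\le(1-\frac1{2q})p$. So the pairs at $x$ contribute at most
\[
\exp\big(-|U|p/(2q)+r\sigma np\big)\le e^{-2bnp}.
\]

Together with~\eqref{inside}, this gives a total of at most
\[
\exp\big(-2b(1-\sigma)mnp+r\sigma mnp+A\eps\log(1/\eps)n^2p\big)\le e^{-3bmnp/2}.
\]
Finally, we impose the requirement that the configuration contains $S$. In the estimates above, each pair was bounded by a factor that is at least $e^{-1}$. A pair of $S$ has a prescribed color, so it actually contributes at most $e^{4/\beta}p$. We may thus multiply our bound by $(e^{1+4/\beta}p)^{|S|}$. Summing over $S$ with~\eqref{finger} completes the proof.
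\end{proof}

\subsection{Proof of Theorem~\ref{upper}}
Let $\eps\ll\gamma\ll\beta$ and $m=\gamma n$. Consider an $\F$-free configuration on $K_n$ with at most $\eps n^2p$ exceptional edges. Let $X$ be the set of vertices that meet more than $\beta np$ of them, and let $U=[n]\setminus X$ and $j=|X|$. Then $j\le2\eps n/\beta\le m$.

Let $X_1\subseteq X$ consist of the vertices with at least $\beta np/2$ exceptional edges to $U$. Put $i=|X_1|$ and $k=j-i$. We fix $X$ and $X_1$, and bound the total weight in three parts.

First, the configuration $F$ on $U$ is counted by $L(U)$, and the star from each vertex of $X_1$ to $U$ is bad for $F$. Note that $L(U)\ge1$, since the configurations without exceptional edges have total weight $1$. By H\"older's inequality and Lemma~\ref{clone},
\[
\sum_Fw(F)W(F)^i\le L(U)^{1-i/m}\Big(\sum_Fw(F)W(F)^m\Big)^{i/m}\le L(U)\,e^{-binp},
\]
where $F$ ranges over the possible configurations on $U$.

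Second, the pairs between $X\setminus X_1$ and $U$ contribute at most $e^{rknp}$.

Third, there are at least $k\beta np/4$ exceptional edges inside $X$. Multiply the weight of each of them by $e^{8r/\beta}$, and compensate by the factor $e^{-2rknp}$. Since $j\le2\eps n/\beta$, the pairs inside $X$ contribute at most
\[
\exp\big(re^{8r/\beta}j^2p-2rknp\big)\le\exp\big(bjnp/4-2rknp\big).
\]

The product of the three bounds is at most $L(U)e^{-3bjnp/4}$. There are at most $(2n)^j$ choices of $(X,X_1)$. By Lemma~\ref{low}, the total weight is at most
\[
\exp\big((1+o(1))y\lambda_B+o(1)\big)\sum_{j\ge0}\big(2n\,e^{-bnp/2}\big)^j .
\]
The last sum is $1+o(1)$, as $np=n^{\Omega(1)}$. \qed

\section{Lower bounds and proofs of the main theorems}
\subsection{Recoloring edges}
Fix $B\in\B$, and write $\rho_c=\rho(B,c)$. Let $\chi$ and $\chi'$ be independent uniformly random colorings of $E(K_n)$ with colors from $B$, independent of $G=G(n,p)$. A pair $e$ is \textit{$c$-safe in $\chi$} if $G+e$ has no forbidden copy when $e$ has color $c$ and the other edges are colored by $\chi$.

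\begin{lemma}\label{safe}
Let $p\ge n^{-1/m_2}$ and $\tau=O(\log n)$. Let $c,c'\notin B$, and let $e\ne f$ be pairs contained in a vertex set $W$ with $|W|\le2v$. Then the following hold.
\begin{enumerate}
\item The pair $e$ is $c$-safe in $\chi$ with probability $e^{-\rho_c\tau+o(1)}$.
\item Let $\chi^*\in\{\chi,\chi'\}$, and condition on any state of the pairs inside $W$. The probability that $e$ is $c$-safe in $\chi$ and $f$ is $c'$-safe in $\chi^*$ is at most $e^{-(\rho_c+\rho_{c'})\tau+o(1)}$.
\item The pair $e$ is $c$-safe in both $\chi$ and $\chi'$ with probability at most $e^{-(\rho_c+\nu_c)\tau+o(1)}$, where $\nu_c=\frac1h\sum_a\rho_a(B,c)(1-\rho_a(B,c))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the upper bounds, apply Lemma~\ref{tech} with $T=\{e\}$ or $T=\{e,f\}$, and with $g_e=g_f=\tau$. Use only the copies that meet $W$ exactly in their edge of $T$. These form a proportion $1-O(1/n)$ of the copies through that edge, and their events do not depend on the pairs inside $W$. The error terms in Lemma~\ref{tech} are $o(1)$. In (iii), a present copy in which $e$ plays the role of $a$ is forbidden in $\chi$ or in $\chi'$ with probability $2\rho_a(B,c)-\rho_a(B,c)^2$.

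For the lower bound in (i), mark each element of $E(K_n)\times B$ independently with probability $p'=1-(1-p)^{1/q}=(1+O(p))p/q$. Declare a pair present if it has a mark, and color it with a uniformly chosen mark. This generates $G$ with its coloring $\chi$. There are $\rho_ctq^{h-1}$ sets of $h-1$ marks that form a forbidden copy together with $(e,c)$. By Harris's inequality, none of them is completely marked with probability at least $\exp(-(1+O(p))\rho_c\tau)$. Finally, $p\tau=o(1)$.
\end{proof}

For $e\in G$, let
\[
\omega(e)=\frac1q\sum_{c\notin B}\P(e\text{ is $c$-safe in }\chi\mid G)\le r .
\]
Let $D(e)$ consist of $e$ and all edges of the copies of $H$ in $G$ that contain $e$. Distinct edges $e,f$ \textit{conflict}, written $e\sim f$, if $D(e)\cap D(f)\ne\emptyset$. If $T\subseteq E(G)$ has no conflicts, then the safety of different edges of $T$ depends on disjoint sets of edges outside $T$. So the number of $\F$-free colorings of $G$ whose set of exceptional edges is $T$ equals
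\begin{equation}\label{prod}
q^{e(G)}\prod_{e\in T}\omega(e).
\end{equation}
Define
\[
s=\sum_{e\in G}\omega(e),\qquad s'=\sum_{e\in G}\omega(e)^2+\sum_{e\sim f}\omega(e)\omega(f).
\]

\begin{lemma}\label{moments}
Let $\F$ be non-degenerate, $p\gg n^{-1/m_2}$ and $\lambda_B=\Omega(1)$. Then w.h.p.\ $s=(1+o(1))\lambda_B$ and $s'=o(\lambda_B)$.
\end{lemma}

\begin{proof}
The assumptions give $\tau\to\infty$ and $\tau=O(\log n)$. Whether $e$ is safe does not depend on whether $e\in G$. So Lemma~\ref{safe}(i) gives $\E s=(1+o(1))\lambda_B$.

Since $\nu_c>0$ for every $c$, the Cauchy--Schwarz inequality and Lemma~\ref{safe}(iii) give $\E\sum_e\omega(e)^2=o(\lambda_B)$. Lemma~\ref{safe}(ii), with $\chi^*=\chi'$ and $W=e\cup f$, gives
\[
\E\sum_{e\ne f}\omega(e)\omega(f)\le(1+o(1))\lambda_B^2 .
\]
Thus $\operatorname{Var}s=o(\lambda_B^2)$, and the first assertion follows from Chebyshev's inequality.

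If $e\sim f$, then $G$ contains copies $K\ni e$ and $K'\ni f$ of $H$, possibly equal, that share an edge. By~\eqref{phi}, the expected number of such quadruples $(e,f,K,K')$ is at most $An^2p\tau^2$. Apply Lemma~\ref{safe}(ii) with $W=V(K)\cup V(K')$. We obtain
\[
\E\sum_{e\sim f}\omega(e)\omega(f)\le An^2p\tau^2\Big(\sum_{c\notin B}e^{-\rho_c\tau}\Big)^2\le A\lambda_B\tau^2e^{-\rho_*\tau}=o(\lambda_B).
\]
The second assertion follows from Markov's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Recall that $\rho_*>0$ by (S1), and that w.h.p.\ $G$ has $(|\B|+o(1))q^{e(G)}$ trivial colorings.

(i) The assumptions force $\tau\to\infty$, and $\lambda_B\to0$ for every $B$. We always have $Z_B(G,1)\ge q^{e(G)}$. So Theorem~\ref{upper} and Markov's inequality give $Z_B(G,1)=(1+o(1))q^{e(G)}$ w.h.p. By Lemma~\ref{stab}, $Z(G)=(|\B|+o(1))q^{e(G)}$.

(ii) Choose $B$ and $c$ with $\rho(B,c)=\rho_*$, and let $Q$ be the number of edges of $G$ that are $c$-safe in $\chi$. We claim that $Q\to\infty$ in probability. The assumption gives $\tau=O(\log n)$.

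If $p\ge p_0:=n^{-1/m_2}$, then Lemma~\ref{safe}(i), (ii) and Chebyshev's inequality show that w.h.p.\ $Q=(1+o(1))\binom n2pe^{-\rho_*\tau}$. If $p<p_0$, generate $G$ by keeping each edge of $G(n,p_0)$ with probability $p/p_0$. W.h.p.\ $G(n,p_0)$ has $\Omega(n^2p_0)$ safe edges, and those that are kept remain safe. Hence w.h.p.\ $Q=\Omega(n^2p)$. This proves the claim.

It follows that $\E[Q\mid G]\to\infty$ in probability. The number of $\F$-free colorings with one edge of color $c$ and all other edges colored from $B$ is $q^{e(G)-1}\E[Q\mid G]$. So $Z(G)/q^{e(G)}\to\infty$ in probability, as required. \qed

\subsection{Proof of Theorem~\ref{count}}
By passing to a subsequence, we may assume that each $\lambda_B$ has a limit in $[0,\infty]$, and that $\lambda=\max_B\lambda_B$ is always attained by the same set.

\medskip
\noindent\textbf{Case 1:} $\lambda\to\infty$. By Theorem~\ref{upper} and Markov's inequality, for each fixed admissible $y$, w.h.p.
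\begin{equation}\label{tilt}
Z_B(G,y)\le q^{e(G)}e^{(y+o(1))\lambda}\quad\text{for all }B\in\B .
\end{equation}
With $y=1$ and Lemma~\ref{stab}, this gives $Z(G)\le q^{e(G)}e^{(1+o(1))\lambda}$.

For the lower bound, take $B$ with $\lambda_B=\lambda$. Form a random set $T\subseteq E(G)$ by including each edge $e$ independently with probability $x_e=\omega(e)/(1+\omega(e))\le r/(r+1)$. By~\eqref{prod} and Harris's inequality,
\[
\frac{Z(G)}{q^{e(G)}}\ge\P(T\text{ has no conflicts})\prod_e(1+\omega(e))\ge\prod_{e\sim f}(1-x_ex_f)\prod_e(1+\omega(e))\ge e^{s-As'} .
\]
By Lemma~\ref{moments}, this is $e^{(1-o(1))\lambda}$ w.h.p. The formula for $\log Z(G)$ follows.

For (i), fix a small $\delta>0$ and take $y=1\pm\delta$. Consider the colorings with defect at least $y\lambda$ when $y>1$, and those with defect at most $y\lambda$ when $y<1$. By Lemma~\ref{stab} and~\eqref{tilt}, their number is at most
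\[
o(q^{e(G)})+\sum_By^{-y\lambda}Z_B(G,y)\le q^{e(G)}e^{(y-y\log y+o(1))\lambda}.
\]
This is $o(Z(G))$, because $y-y\log y<1$.

\medskip
\noindent\textbf{Case 2:} $\lambda_B\to\ell_B<\infty$ for every $B$. Let $Z_{B,j}$ be the number of $\F$-free colorings with exactly $j$ edges colored outside $B$. We claim that for each fixed $j$, w.h.p.
\begin{equation}\label{coef}
Z_{B,j}\ge\big(\ell_B^j/j!-o(1)\big)q^{e(G)}.
\end{equation}
This is clear if $j=0$ or $\ell_B=0$. Otherwise, sum~\eqref{prod} over the sets $T$ of size $j$ with no conflicts. This gives $Z_{B,j}/q^{e(G)}\ge(s^j-j^2s's^{j-2})/j!$, and Lemma~\ref{moments} yields~\eqref{coef}.

The lower bounds $\ell_B^j/j!$ sum to $e^{\ell_B}$. On the other hand, $\E[Z_B(G,1)/q^{e(G)}]\le e^{\ell_B}+o(1)$ by Theorem~\ref{upper}. Therefore $Z_{B,j}/q^{e(G)}\to\ell_B^j/j!$ and $Z_B(G,1)/q^{e(G)}\to e^{\ell_B}$ in probability. By Lemma~\ref{stab}, all but $o(q^{e(G)})$ of the $\F$-free colorings are close to exactly one $B$, and their defect is attained by that $B$. Both the formula for $\log Z(G)$ and (ii) follow. \qed

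\end{document}
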